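\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}

\title{Nearly Instance-Optimal Convex Hulls\\ against Algebraic Computation Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afshani, Barbay, and Chan gave 2-d and 3-d convex hull algorithms that are optimal on every point set, up to input order, among decision trees whose tests are multilinear in a constant number of points. We enlarge the class of competitors to all \emph{algebraic computation trees}. These may be tailored to the point set, compute polynomials of exponential degree, and combine all $n$ points in one value.

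Let $\OPT(S)$ be the least average cost of such a tree over the permutations of $S$. We give one real-RAM algorithm whose expected time is $O(\OPT(S)+n(\log\log n)^2)$ in 2-d and $O(\OPT(S)+n\sqrt{\log n}\log\log n)$ in 3-d, provided that $S$ satisfies a quantitative form of general position. Every set does so with high probability after a random perturbation of size $n^{-O(1)}$. Both bounds are cases of a theorem for arbitrary $S$, in which the additive term depends on a precision parameter. We do not know how to remove this term.

The main ingredient is an instance-specific lower bound for algebraic computation trees, proved by combining polynomial partitions with a B\'ezout count for a sequence of nested optimization problems.
\end{abstract}

\section{Introduction}

\paragraph{Instance optimality: the model.}
An instance-optimal algorithm is one that no competitor beats by more than a constant factor on any input. How much this says depends on who may compete. Afshani, Barbay, and Chan~\cite{ABC} proved that such algorithms exist for 2-d and 3-d convex hulls when the competitor is charged for a worst or a random ordering of the points. Their competitors are decision trees whose tests are multilinear functions of a constant number of points, and they asked for lower bounds that allow more general tests.

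Worst-case bounds for convex hulls have long been known in a much stronger model, the algebraic computation tree~\cite{BenOr}, which captures every real-RAM algorithm. Such a tree reaches degree $2^k$ in $k$ steps, and it can share work among the points by fast polynomial arithmetic. Its tests have neither bounded degree nor a bounded number of arguments. We use a generous version of it.

\begin{definition}
A \emph{computation tree} receives the coordinates of $n$ points in $\R^d$. Each internal node has unit cost, and either branches three ways on the sign of a known value or computes a new value. The new value is a quotient, a square root, or a polynomial of bounded degree, with arbitrary real coefficients, in any number of known values. Each leaf lists facets by the indices of their vertices. The tree is \emph{correct} if on every input the list describes the convex hull. (On degenerate inputs we ask only that the listed points span the hull.)

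For a set $S$ of $n$ points, $\OPT(S)$ is the minimum, over correct trees, of the average cost over the $n!$ permutations of $S$.
\end{definition}

This class contains the trees of~\cite{ABC}, Ben-Or's trees, and the fixed-degree algebraic decision trees of~\cite{SteeleYao} with any number of arguments. Averaging over permutations is the random-order setting of~\cite{ABC}. An upper bound in terms of $\OPT(S)$ therefore holds in their order-oblivious setting too, and against Las Vegas competitors.

\paragraph{Convex hull: the main result.}
Throughout, $d\in\{2,3\}$, the set $S$ is scaled to lie in $[-1,1]^d$, no $d+1$ of its points lie on a hyperplane, and its hull has $h$ vertices. Distances are in the $L_\infty$ norm and logarithms are in base~2.

\begin{definition}
A point is \emph{$\sigma$-close} to a polynomial $F$ if it lies within distance $\sigma$ of a complex zero of $F$. Let $e_w(S)$ be the largest number of points of $S$ that are $2^{-w}$-close to one nonzero real polynomial of degree at most $n^{1/10}$. Put
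\[
\kappa(w)=\log^2 w\quad\text{if } d=2,\qquad\qquad \kappa(w)=\sqrt w\,\log w\quad\text{if } d=3 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
There is a Las Vegas real-RAM algorithm that computes the convex hull of every $S$, given in any order, in expected time
\[
O\Bigl(\OPT(S)+\min_{w\ge\log n}\bigl\{\,n\,\kappa(w)+e_w(S)\log n\,\bigr\}\Bigr).
\]
\end{theorem}

The general-position condition of the abstract is that $e_w(S)\le n/\log n$ for some $w\in O(\log n)$. It restricts only large subsets of $S$, and Section~\ref{sec:smooth} shows that slightly perturbed inputs satisfy it. On such inputs the 2-d algorithm is within a \emph{constant factor} of the best computation tree whenever $\OPT(S)\ge n(\log\log n)^2$, and it takes $O(n(\log\log n)^2)$ time otherwise. The algorithms of~\cite{ABC} can lose a factor $\Omega(\log n)$ on such inputs (Remark~\ref{rmk:ring}). Running our algorithm side by side with theirs retains their time bound on all inputs.

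\paragraph{Techniques.}
The adversary of~\cite{ABC} answers a test by revealing a little about each of its few arguments, which is impossible when a test involves every point. Counting connected components does not suffice either, since the positions of a point inside the hull form a connected set. We instead take the set of inputs that reach one leaf and, within it, push many points toward the outside of the hull at once. Correctness forces many of them to get stuck, and each stuck point loses a degree of freedom. A hypersurface of low degree meets few cells of a polynomial partition, so the stuck configurations, and hence the permutations that reach the leaf, are few. Points of different difficulty need partitions of different degrees. We treat them in turn by nested maximizations, so that the length of the computation is paid for only once.

The algorithm prunes in rounds whose parameter is repeatedly squared, as in~\cite{Chan,ABC}. Its pruning surfaces have high degree, and we evaluate them through piecewise polynomial approximations. We cannot afford to test each curved region against the unknown hull. A region is therefore presumed to be inside until some direction proves otherwise.

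\paragraph{Related work.}
Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR} proved the 2-d lower bound of~\cite{ABC} for arbitrary tests, under the requirement that the algorithm output an enclosing triangle for every interior point. This requirement can raise the cost of an instance from $O(n)$ to $\Omega(n\log n)$, as Remark~\ref{rmk:ring} shows. Eppstein, Goodrich, Illickan, and To~\cite{EGIT} made the entropy bounds sensitive to presortedness, and matching lower bounds, again with witnesses, appear in~\cite{HRR2}. We know of no earlier instance-specific lower bound for the plain hull problem in computation trees beyond the $\Omega(h\log n)$ obtained by counting outputs.

Our lower bound belongs to the degree method of Strassen~\cite{Strassen} and Ben-Or~\cite{BenOr}. It uses the partitions of Guth and Katz~\cite{GK}, and counts Lagrange points in the manner of Nie and Ranestad~\cite{NR}. Lemma~\ref{lem:cover} is a constructive relative of the doubling coverings of Friedland and Yomdin~\cite{FY} and the complex cells of Binyamini and Novikov~\cite{BN}.

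\section{Warm-Up: Covering by Curved Boxes}

Our real RAM has arithmetic, square roots, comparisons and random bits, but no floor function. We assume that $n$ is large, fix an integer $w\ge\log n$, and write $\sigma=2^{-w}$ and $\kappa=\lceil\kappa(w)\rceil$. We use four known facts.

\begin{enumerate}
\item[(F1)] In a fixed number of variables, resultants, squarefree parts, quantifier elimination and the description of connected components take time polynomial in the number and degrees of the polynomials~\cite{BPR}. The larger of these two parameters is the \emph{complexity} of a semialgebraic set.
\item[(F2)] A univariate polynomial of degree $q\ge 2$ can be evaluated at $m$ points in $O((m+q)\log^2q)$ time~\cite{BM}.
\item[(F3)] For $m$ points in $\R^j$ and $E^j\le m$, one can find in expected time $mE^{O(1)}$ a nonzero polynomial $f$ of degree $O(E)$ such that each component of $\{f\ne0\}$ contains at most $m/E^j$ of the points~\cite[Theorem~1.1]{AMS}. The proof allows repeated points.
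\item[(F4)] For $m$ independent random points and a family of VC-dimension $V$, with probability at least $1-1/m$ every set of the family contains its expected number of points up to $O(\sqrt{mV\log m})$~\cite{VC}. The symmetrization proof does not need identical distributions. Semialgebraic sets of complexity $M$ in $\R^d$ have VC-dimension $M^{O(1)}$.
\end{enumerate}

We first observe that few points are close to a polynomial.

\begin{lemma}\label{lem:close}
Let $F\ne0$ have degree at most $E$ in $j\le3$ variables. The points of $[-1,1]^j$ that are $\sigma$-close to $F$ lie in $O(E^3)$ sets of the form $\{|G|\le6\sigma|\partial_iG|\}$ with $G\neq0$ and $\deg G\le E$. Each such set has volume $O(E^2\sigma)$ in the cube.
\end{lemma}
\begin{proof}
Let $G$ range over $F$ and its nonzero partial derivatives of all orders. If $p$ is in none of the sets, then $F(p)\ne0$ and $|\partial^\alpha F(p)|\le(6\sigma)^{-|\alpha|}|F(p)|$ for all $\alpha$. By Taylor's formula $|F(p+v)-F(p)|\le(e^{1/2}-1)|F(p)|<|F(p)|$ for complex $\|v\|\le\sigma$, so $p$ is not close to $F$. For the volume, take a line in direction $i$ on which $G\not\equiv0$. A point of the set on this line lies within $6E\sigma$ of one of the at most $E$ complex roots of the restriction of $G$.
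\end{proof}

\begin{definition}
A \emph{chart} in dimension $j$ is a map $\phi$ with coordinates $\phi_i(t)=\rho_i(t_1,\dots,t_{i-1})+\delta_it_i$, where the $\rho_i$ are real polynomials and the \emph{widths} $\delta_i$ are powers of~2. Its \emph{box} is $\phi([-1,1]^j)$. We write $\D(K)=\{t\in\C^j:\|t\|\le K\}$.
\end{definition}

A chart of degree $q$ has a polynomial inverse of degree $q^{O(1)}$.

Call a real polynomial $g(x,y)$, with $x\in\R^k$ and $k\le2$, \emph{prepared} if it is squarefree in $y$ and divisible by $y^2-4$. Then $\Delta_g=\Res_y(g,\partial_yg)$ is nonzero. It vanishes wherever two roots meet or the degree in $y$ drops. For $2\le K\le2^{O(w)}$ put $K^+=c_0wK^2$, where $c_0$ is a large constant.

\begin{lemma}\label{lem:roots}
Let $g$ be prepared, and let $\phi$ be a chart such that $\Delta_g\circ\phi$ has no zero in $\D(K^+)$. The roots of $g(\phi(t),\cdot)$ are holomorphic functions on $\D(K^+)$, no two of which ever agree. Moreover:
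\begin{enumerate}
\item[(a)] a root of modulus at most $3$ somewhere in $\D(K)$ is bounded by an absolute constant on $\D(K^+/2)$;
\item[(b)] a root that lies in $[-2,2]$ at one real $t$ does so at all real $t$. In time polynomial in $w$ and the degrees, we can compute a real polynomial of degree $O(w/\log K)$ that approximates it on $\D(K)$ within $\sigma/100$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots are simple and the polydisc is simply connected, which gives the first claim. Every root other than the constants $\pm2$ omits both these values. So (a) is Schottky's theorem, applied on complex lines through the origin.

A simple real root stays real and keeps its rank among the real roots as $t$ varies over the reals. We can thus compute it to $O(w)$ bits at any real $t$ by bisection with Sturm sequences. Interpolate it on a regular grid in $[-1,1]^k$ with $q$ nodes per coordinate. By (a) and Hermite's remainder formula, applied to one variable at a time, the error on $\D(K)$ is $O(K/K^+)^q\le K^{-q}$. Hence $q\in O(w/\log K)$ suffices. The Lagrange polynomials are bounded on $\D(K)$ by $O(K)^{kq}=2^{O(w)}$, so $O(w)$ bits at the nodes are enough.
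\end{proof}

\begin{lemma}\label{lem:cover}
Let $f\ne0$ have degree at most $E$ in $j\le3$ variables, where $E\ge2$, and let $2\le K\le2^{O(w)}$. In $(EwK)^{O(1)}$ time we can compute a family of charts, called a \emph{$K$-cover} for $f$, such that:
\begin{enumerate}
\item[(a)] each chart has degree $O(w/\log K)$ and widths in $[2^{-O(w)},1]$, and maps $\D(K)$ into $\D(3)\cap\{f\neq0\}$;
\item[(b)] the points of $[-1,1]^j$ that lie in no box are all $\sigma$-close to one nonzero polynomial of degree $E^{O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write $f=f(x,y)$ with $y$ the last variable. Let $g$ be the squarefree part, in $y$, of $(y^2-4)\Res_z(f(x,z),f(x,2y-z))$. Let $\Delta$ be $\Delta_g$ times the leading coefficient of $f$. Where $\Delta(x)\ne0$, the roots of $g$ include the roots of $f$ and their pairwise averages. For real $x$ they therefore include the real parts of the roots of $f$.

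Take a $K^+$-cover for $\Delta$. For each chart $\phi$ in it and each root in $[-2,2]$, let $\rho$ be the approximation from Lemma~\ref{lem:roots}. Form all the charts
\[
(t,t_j)\mapsto\bigl(\phi(t),\ \rho(t)+m\delta+\delta t_j\bigr),
\]
where $\delta\in[\sigma/(16K),1]$ is a power of 2 and $m$ is an integer with $|m|\le18K$. Keep those that satisfy (a), which (F1) can decide.

For (b), consider $(x,y)\in[-1,1]^j$ with $x=\phi(t^0)$ and $t^0\in[-1,1]^{j-1}$, and suppose that $(x,y)$ is not $\sigma$-close to $g$. It suffices to show that this point is covered. Let $\xi$ be the real root of $g$ nearest to $y$ at $t^0$. Then $\xi(t^0)\in[-2,2]$ and $\lambda=|y-\xi(t^0)|$ lies in $(\sigma,2]$. Choose $\delta\in[\lambda/(16K),\lambda/(8K)]$, and choose $m$ so that the box contains $(x,y)$. On $\D(K)$ the last coordinate of this chart is
\[
z=y+\xi(t)-\xi(t^0)+\varepsilon,\qquad|\varepsilon|\le\sigma/50+(K+1)\delta\le\lambda/3 .
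\]
Lemma~\ref{lem:roots}(a) and Cauchy's estimate give $|\xi(t)-\xi(t^0)|\le1$, so $|z|\le3$.

It remains to show that $z\ne\eta(t)$ for every root $\eta$ of $f$. We may assume that Lemma~\ref{lem:roots}(a) applies to $\eta$. Put $a=|y-\eta(t^0)|$. Then $a\ge\lambda$, because $\mathrm{Re}\,\eta(t^0)$ is a real root of $g$. The function $v=\xi-\eta$ has $|v(t^0)|\le2a$. We claim that
\begin{equation}\label{eq:harnack}
|v(t)-v(t^0)|\le\tfrac16\max\{|v(t^0)|,\sigma\}\le a/3\qquad\text{on }\D(K).
\end{equation}
This gives $|z-\eta(t)|\ge a-a/3-\lambda/3>0$, as required.

If $v\not\equiv0$, then $0<|v|<c$ on $\D(K^+/2)$ for a constant $c$. So $\ell=\ln(c/v)$ has positive real part; put $b=\mathrm{Re}\,\ell(t^0)$. The Borel--Carath\'eodory inequality gives $|\ell(t)-\ell(t^0)|\le\beta b$ on $\D(K)$, with $\beta\in O(1/(c_0w))$. Hence $|v(t)-v(t^0)|\le|v(t^0)|(e^{\beta b}-1)$. If $\beta b\le1/7$, this is at most $|v(t^0)|/6$. Otherwise it is at most $ce^{-(1-\beta)b}\le ce^{-1/(14\beta)}\le\sigma/6$. This proves~\eqref{eq:harnack}.
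\end{proof}

Covers let us compare many points with surfaces of high degree. Let $\mathcal P$ be a family of at most $r$ nonzero polynomials of degree at most $r$ in $d$ variables. Let $g$ be the squarefree part, in $x_d$, of $(x_d^2-4)\prod_{P\in\mathcal P}P$. Let $\Delta$ be $\Delta_g$ times the leading coefficients of the members of $\mathcal P$. A \emph{base} is a component of $\{\Delta\ne0\}\subset\R^{d-1}$. Over a base, the real roots of $g$ form disjoint continuous \emph{sections}, with open \emph{sectors} between consecutive ones. Every member of $\mathcal P$ has constant sign on each section and each sector.

\begin{lemma}\label{lem:eval}
Put $M=r2^{\kappa}$. After $M^{O(1)}$ preprocessing we can do the following, with an overhead of $M^{O(1)}$ time per batch.
\begin{enumerate}
\item[(a)] Find the bases containing a batch of points of $[-1,1]^{d-1}$, in $O(\log r+\kappa)$ time per point. We may give up on a point, but only if it is $\sigma$-close to a fixed nonzero polynomial of degree $M^{O(1)}$.
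\item[(b)] For a batch of points so located, each with a chosen section in $[-2,2]$, compute the values of these sections within $\sigma/2$, in $O(\kappa)$ time per point.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=2^\kappa$ and take a $K^+$-cover for $\Delta$. Each box lies in one base. On it, Lemma~\ref{lem:roots} approximates each section by a polynomial in the chart coordinates. Let $q\in\Theta(w/\kappa)$ bound the degrees of these polynomials and of the charts. For $d=2$, part (a) is a binary search among intervals, and part (b) is (F2) after grouping the points by polynomial.

Let $d=3$. Computing the chart coordinates and then a bivariate polynomial of degree $q$ takes $O(q)$ univariate evaluations. These cost $O(q\log^2w)=O(\kappa)$ per point, which gives (b).

For (a), each box has the form $\{x_1\in I,\ \alpha(x_1)\le x_2\le\beta(x_1)\}$, where the \emph{arcs} $\alpha,\beta$ are polynomials bounded by 3 on $I$. Multiply all nonzero differences of arcs and the linear polynomials vanishing at the ends of the intervals $I$, and take a $2qK$-cover for the product. Over each interval of this cover, the arcs present are totally ordered. Also, each difference is within a factor $1\pm1/K$ of its value at the midpoint, which we store. We store a box, if there is one, for each gap between consecutive arcs.

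For a query point, find an interval containing $x_1$ and do a binary search among its arcs. Keep the residual $z=x_2-\alpha(x_1)$ of the last arc $\alpha$ evaluated; at first $|z|\le4$. To compare with $\beta$, let $c$ be the stored value of $\beta-\alpha$. If $|z-c|>|c|/K$, the sign of $z-c$ is the answer. Otherwise evaluate $\beta$; the new residual has modulus at most $2|c|/K\le4|z|/K$. Give up once $|z|\le\sigma$, or if the point is not covered. Thus a point needs $O(\log M)$ comparisons and $O(q)$ evaluations. We run all the searches together in $O(q)$ stages and use (F2) in each.
\end{proof}

\section{Convex Hull}

The lower and upper bounds are both stated in terms of the following hierarchy of charts. Let $C$ be a large constant, fixed in Section~\ref{sec:lb}.

\begin{definition}
A \emph{tower} for $S$ with parameter $r\ge w$ is a tree of charts in dimension $d$, with generations $\CC_d=\{\mathrm{id}\},\CC_{d-1},\dots,\CC_0$. Put $E_j=(r|\CC_j|)^C$. Each $\Phi\in\CC_j$ with $j\ge1$ has a nonzero polynomial $f_\Phi$ of degree $O(E_j)$ in $j$ variables, such that:
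\begin{enumerate}
\item[(T1)] for each component $\Omega$ of $\{f_\Phi\neq0\}\subset\R^j$, at most $2n/E_j^j$ points $p\in S$ in the box of $\Phi$ have the first $j$ coordinates of $\Phi^{-1}(p)$ in $\Omega$;
\item[(T2)] the children of $\Phi$ are the charts $\Phi\circ(\phi\times\mathrm{id})$, where $\phi$ ranges over a $128$-cover for $f_\Phi$.
\end{enumerate}
A \emph{leaf} $\Lambda\in\CC_0$ \emph{captures} the points that lie in its box and in the boxes of all its ancestors. It is \emph{safe} if $\Lambda([-2,2]^d)\subset\conv S$. A point of $S$ is \emph{hard} if it is not a hull vertex and is captured by an unsafe leaf.
\end{definition}

A tower has $r^{O(1)}$ charts. They and their inverses have degree $w^{O(1)}$, with an exponent independent of $C$. Every chart other than the root maps $\D(128)$ into $\D(3)$, so all charts are 1-Lipschitz on $\D(2)$ by Cauchy's estimate. This has two consequences.
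\begin{enumerate}
\item[(T3)] The points of $S$ captured by no leaf are $\sigma$-close to one nonzero polynomial of degree $r^{O(1)}$. Indeed, compose the polynomial of Lemma~\ref{lem:cover}(b) at each $\Phi$ with $\Phi^{-1}$, and multiply.
\item[(T4)] For a fixed $\mu=2^{-O(w)}$, the $\mu$-neighborhood of the box of any leaf $\Lambda$ lies in $\Lambda([-2,2]^d)$. Indeed, invert $\Lambda$ one coordinate at a time and use the lower bound on the widths.
\end{enumerate}

\subsection{Lower bound}\label{sec:lb}

We first bound the algebraic cost of one maximization. Fix a countable field $\F\subset\R$. We will choose finitely many \emph{fresh} real numbers, one after another, so that together they are algebraically independent over $\F$. Each can be taken from any nonempty open interval.

A \emph{system} is a list of equations $F_a(v)=c_a$ in $N$ variables, with $F_a\in\F[v]$ and distinct fresh $c_a$. By the algebraic Sard theorem, the critical values of a polynomial map over $\F$ satisfy a nontrivial equation over $\F$. So whenever the right-hand sides of such equations are algebraically independent, the gradients are linearly independent at every complex solution. The complex solutions of a solvable system of $N-s$ equations thus form a smooth variety of pure dimension $s$. We speak of the \emph{dimension} and \emph{degree} of the system.

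\begin{lemma}\label{lem:max}
Consider a system with $N$ variables, dimension $s$ and degree $\Gamma$. Add $k$ equations with fresh right-hand sides and $s'$ \emph{held} equations $H_b(v)=a_b$, so that all right-hand sides together are algebraically independent over $\F$. Let $v$ be a local maximum of $P(v)+\langle\theta,v\rangle$ on the real solutions, where $\theta$ is a vector of new fresh numbers. Suppose that all the polynomials are in $\F[v]$ and have degree at most $D$.

Then $k+s'\le s$, and $v$ extends to a real solution of a system that \emph{does not depend on the values $a_b$}. This system contains all the equations except the held ones. It has at most $2N$ variables, equations of degree at most $D$, dimension $s'$, and degree at most $\Gamma\binom{N+s}{s}D^s$.
\end{lemma}
\begin{proof}
The $m=N-s+k+s'$ constraint polynomials $F_1,\dots,F_m$ have independent gradients at $v$. Hence $m\le N$, and there are real multipliers $\lambda_a$ with
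\[
\sum_a\lambda_a\nabla F_a(v)-\nabla P(v)=\theta .
\]
Add these $N$ equations and drop the held ones. The result is a system in $(v,\lambda)$ of dimension $s'$.

Let $Y$ be the old variety. The new degree counts the isolated solutions on $Y\times\C^m$ of the $k+N$ new equations and $s'$ generic affine ones. Each of these has degree at most $D$ in $v$ and at most 1 in $\lambda$. They become linear under the Segre--Veronese embedding of bidegree $(D,1)$, in which $\overline Y\times\mathbb P^m$ has degree $\Gamma\binom{m+s}{s}D^s$. By B\'ezout's inequality~\cite{Fulton}, a linear section has at most that many isolated points.
\end{proof}

The lemma also applies in the presence of inequalities. We drop the slack ones, and treat as equations the tight ones that are not yet in the system. The important feature is that the exponent in the cost is the current dimension $s$, which may be far smaller than $N$.

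\begin{theorem}\label{thm:lb}
Take towers for $S$ with parameters $r_l=r_0^{2^l}\le n$, for $l=0,\dots,L$, where $r_0\ge w$. If tower $l$ has $n_l$ hard points, then
\[
h\log n+\sum_{l=0}^Ln_l\log r_l\ \in\ O(\OPT(S)+n).
\]
\end{theorem}
\begin{proof}
Fix an optimal tree and let $T=2\,\OPT(S)\in O(n\log n)$. We consider only permutations of cost at most $T$. They make up at least half of all permutations and follow at most $3^T$ paths. A path determines the positions of the hull vertices up to one of the $O(h)$ combinatorial symmetries of the hull. So $\frac12\le3^T\cdot O(h)\,(e/n)^h$, and $h\log n\in O(T+n)$.

\medskip\noindent\emph{Selecting levels.}
Discard the levels with $n_l<n/\log n$, which contribute $O(n)$ in total. Put $a_l=n_l\log r_l$, and say that $l'>l$ \emph{dominates} $l$ if $a_{l'}\ge2^{(l'-l)/2}a_l$. Domination is transitive, so the undominated levels carry a constant fraction of the sum. If $l$ is undominated, then $n_{l'}<2^{-(l'-l)/2}n_l$ for $l'>l$. Keep the undominated levels in the best residue class modulo a large constant $B$, chosen after $C$. Assign each point that is hard at a kept level to the last such level. Call these points \emph{marked}, and let $n_l$ now count those assigned to $l$. Having lost a constant factor, we may assume that at every kept level
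\begin{equation}\label{eq:levels}
n_l\ge\frac{n}{2\log n}\qquad\text{and}\qquad\sum_{l'>l}n_{l'}\le\frac{n_l}{1000}.
\end{equation}
For each marked $p$, fix an unsafe leaf $\Lambda_p$ that captures it in the tower of its level.

\medskip\noindent\emph{The plan.}
Let $\F$ be generated by the coordinates of $S$ and the coefficients in the tree and the towers. For each permutation we build a \emph{record} of discrete choices, a system that depends only on the record, and a real solution of that system. At the end the system has dimension~0, and its solution reveals much about the permutation.

\medskip\noindent\emph{The first system.}
Record the path, the position of each hull vertex, and the set of positions occupied by the marked points of each level. By~\eqref{eq:levels} and $r_l\ge\log n$, there are at most $3^Tn^h\prod_lr_l^{O(n_l)}$ choices.

Treat the hull vertices as constants and the other input points $x_i$ as variables. Express the path by equations of bounded degree, using $O(T)$ more variables. For example, $a>0$ becomes $az^2=1$, the step $a=b/c$ becomes $ac=b$ and $cz=1$, and the step $a=\sqrt b$ becomes $a^2=b$ and $a=z^2$. Let $Q(v)$ be the sum of the squared residuals. Since the tree is correct, every real zero of $Q$ has all $x_i\in\conv S$.

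For each marked $p$, choose $t'(p)\in(-2,2)^d$ with fresh coordinates so that the \emph{obstacle} $\Lambda_p(t'(p))$ lies outside $\conv S$. Choose a fresh $R$ so large that every permutation with this record extends to a zero of $Q$ with $\|v\|_2^2<R$. The points of the closed ball at which some $x_i$ is an obstacle form a compact set, on which $Q$ is positive. Choose a fresh $\varepsilon>0$ below its minimum there. Our first system is
\[
Q(v)+z_1^2=\varepsilon,\qquad\|v\|_2^2+z_2^2=R .
\]
All later systems contain these equations, so \emph{no real solution ever has an $x_i$ at an obstacle}.

Next choose $t(p)\in(-2,2)^d$ with fresh coordinates very near $\Lambda_p^{-1}(p)$, and call $\Lambda_p(t(p))$ the \emph{start} of $p$. By continuity, each permutation has a real solution with every marked point at its start. Hold the coordinates of the marked points, maximize $\langle\theta,v\rangle$ over the resulting compact set, and apply Lemma~\ref{lem:max}. We obtain a system of dimension $d\sum_ln_l$ and degree $2^{O(T+n)}$.

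Some positions $i$ will now receive a \emph{label}. A label consists of a recorded chart $\Phi_i\in\CC_j$ and two constraints on $u=\Phi_i^{-1}(x_i)$. The first is $f_{\Phi_i}(u_1,\dots,u_j)^2\ge c_i$, for a fresh $c_i>0$ determined by the record. The second is that $(u_1,\dots,u_j)$ lie in the same component of $\{f_{\Phi_i}\ne0\}$ as it does for the true point in position $i$. This component is not recorded. Together the constraints define a closed set, which locally is given by the inequality alone. The \emph{weight} of the label is $E_j^{-j}$. We follow the quantity
\[
W=\sum_{\text{records}}(\text{degree of the system})\cdot(\text{product of the weights of the labels}).
\]
At present $W\le2^{O(T+n)}n^h\prod_lr_l^{O(n_l)}$.

We process the kept levels in increasing order, using Lemma~\ref{lem:max} twice for each. When level $l$ begins, the dimension is $s=d\sum_{l'\ge l}n_{l'}\in\Theta(n_l)$. The current solution obeys all labels and has the points of levels $\ge l$ at their starts. Write $r=r_l$. Since $2^L\le\log n$, we always have $N\in O(n\log^3n)$, so $\binom{N+s}{s}\le r^{O(n_l)}$. If $B$ is large enough, all polynomials from earlier levels have degree at most $r$. From here on, the constants in exponents do not depend on $C$.

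\medskip\noindent\emph{Finding a blocked move.}
Choose fresh numbers $\zeta_{i,1},\dots,\zeta_{i,d}\in(-2,2)$ for each position $i$. If position $i$ holds a point $p$ of level $l$, we define a route of $2d$ moves from its start to its obstacle, in the coordinates $t$ of $\Lambda_p$. First, for $j=d,\dots,1$, replace $t_j$ by $\zeta_{i,j}$. Then, for $j=1,\dots,d$, replace $t_j$ by $t'_j(p)$. Whenever coordinate $j$ changes, each coordinate $k>j$ equals $\zeta_{i,k}$, a value that does not depend on $p$.

Call a real solution \emph{admissible} if it obeys all labels and has the points of later levels at their starts. Begin with the set $J$ of all positions of level $l$, and consider the moves in order. If some admissible solution has at least half of $J$ at the end of the next move, replace $J$ by those positions and go on. This fails at the last move at the latest, since no point reaches an obstacle. We obtain a move, changing some coordinate $j$, and a set $J$ with $|J|\ge n_l/32$, such that:
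\begin{itemize}
\item some admissible solution $v^0$ has all of $J$ at the beginning of the move;
\item no admissible solution has half of $J$ at its end.
\end{itemize}

\noindent\emph{First maximization: pushing.}
For $i\in J$, let $\Phi_i\in\CC_j$ and $\Phi_i\circ(\phi_i\times\mathrm{id})$ be the charts on the path to the leaf of the point in position $i$. Put $u=\Phi_i^{-1}(x_i)$. In terms of the leaf coordinates $t$,
\begin{equation}\label{eq:u}
(u_1,\dots,u_j)=\phi_i\bigl(\chi_i(t_1,\dots,t_{j-1}),\,t_j\bigr),\qquad u_k=t_k\quad(k>j),
\end{equation}
where $\chi_i$ is a chart that maps $\D(128)$ into $\D(3)$. So the move changes $u_j$ alone, at a rate $\delta_i$ equal to the last width of $\phi_i$.

For each $i\in J$, impose the equations $u_k=\zeta_{i,k}$ for $k>j$. Hold $u_1,\dots,u_{j-1}$ at their values in $v^0$, and forbid $u_j$ to pass the end of the move. Hold the points of later levels. Also impose the labels, and restrict to a ball of fresh radius containing $v^0$ for all permutations. On this compact set, maximize
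\[
\sum_{i\in J}\pm\,u_j(x_i)/\delta_i+\langle\theta,v\rangle,
\]
where each sign is the direction of the move. Take $\theta$ so small that the last term varies by at most~1 on the ball.

At the maximum, let $\tau_i\le4$ be the signed progress of $t_j$ along the move. Comparison with $v^0$ gives $\sum_i\tau_i\ge-1$. So at most $(4|J|+1)/126\le|J|/24$ positions have $\tau_i<-126$. Let $G$ be the set of the others. For $i\in G$ we have $|t_j|\le128$. By~\eqref{eq:u}, $(u_1,\dots,u_j)$ then lies in $\phi_i([-128,128]^j)$. This connected set avoids the zeros of $f_{\Phi_i}$ and contains the corresponding coordinates of the true point. We can therefore label every $i\in G$ with $\Phi_i$, taking $c_i$ small enough for all permutations.

Fewer than half of $J$ reach the end of the move. For those, we regard $u_j$ as held too. By~\eqref{eq:u}, the held values of a position generate the same field over $\F$ as equally many fresh numbers, which appear in no other constraint. So Lemma~\ref{lem:max} applies, with $D\le r^{O(1)}$. The degree grows by a factor $r^{O(n_l)}$. By~\eqref{eq:levels}, the new dimension is
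\begin{equation}\label{eq:dim}
s'\ \le\ (j-1)|J|+\tfrac12|J|+\tfrac18|J|\ \le\ j|G|-\tfrac14|J| ,
\end{equation}
where the last step uses $j\le3$ and $|G|\ge\frac{23}{24}|J|$.

To determine the new system and labels, we record $j$, $J$, $G$, the positions that reached the end, all $\Phi_i$ and $\pm\delta_i$, and which of the earlier label inequalities and the ball are tight. There are $O(w)$ possible widths, and at most $s$ of these at most $n+1$ inequalities are newly tight. So there are $(r|\CC_j|)^{O(n_l)}$ choices for each $j$.

\medskip\noindent\emph{Second maximization: pinning.}
Hold only the points of later levels. Maximize $\langle\theta,v\rangle$, for a new $\theta$, over the solutions that obey all labels and lie in a large ball of fresh radius. Record the newly tight inequalities, in one of $r^{O(n_l)}$ ways. Lemma~\ref{lem:max} now applies with $D\le E_jr^{O(1)}$ to a system of dimension $s'$. The degree grows by a factor $E_j^{s'}r^{O(n_l)}$, and we are in the state required for the next level.

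The new labels have total weight $E_j^{-j|G|}$. By~\eqref{eq:dim}, level $l$ has multiplied $W$ by at most
\[
\max_j\ (r|\CC_j|)^{O(n_l)}\,E_j^{-n_l/128}\ =\ \max_j\ (r|\CC_j|)^{(O(1)-C/128)\,n_l}.
\]
If $C$ is large enough, we therefore end with $W\le2^{O(T+n)}n^h\prod_lr_l^{-n_l}$.

\medskip\noindent\emph{Counting.}
The final systems have dimension 0, so each has at most as many solutions as its degree. A record and a solution determine the component in every label. By (T1), they confine the true point in each labeled position to a set whose size is at most $2n$ times the weight. Since $n(n-1)\cdots(n-k+1)\ge(n/e)^k$, the fraction of permutations consistent with them is at most $(2e)^n$ times the product of the weights. Summing gives $\frac12\le(2e)^nW$. Hence
\[
\sum_ln_l\log r_l\ \in\ O(T+n+h\log n)\ \subseteq\ O(T+n).\qedhere
\]
\end{proof}

\subsection{Upper bound in 2-d and 3-d}

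We first suppose that $w$ is given. Let $\gamma>0$ be a sufficiently small constant. Put $r_0=2^\kappa\ge w$ and $r_l=r_0^{2^l}$, and let $L$ be the last index with $r_L\le n^\gamma$. If there is none, then $n\kappa\in\Omega(n\log n)$ and any worst-case optimal algorithm will do.

Draw $\lceil\sqrt n\rceil$ random points of $S$. Call this sample \emph{good} if it estimates within $n^{-1/5}$ the fraction of $S$ in every semialgebraic set of complexity $n^{O(\gamma)}$. By (F4) it is good with probability $1-o(1)$. We assume so in the time analysis; correctness will not depend on it. Build a tower for each $r_l$, obtaining every $f_\Phi$ by applying (F3) to the sample points in the box of $\Phi$. (If there are fewer than $E_j^j$ of them, take $f_\Phi=1$.) Then (T1) holds, and the expected time is $n^{1/2+O(\gamma)}$.

Locating a point fully in a tower would take too many evaluations, so we coarsen it. For round $l$, let $\mathcal P$ consist of the polynomials $x_i^2-1$ and $(\Lambda^{-1})_i^2-1$, for all $i$ and all leaves $\Lambda$ of tower $l$. Over each base inside the cube, keep $O(4^l)$ sections, starting at $x_d=-1$ and ending at $x_d=1$. Choose them greedily so that the open \emph{layer} between two consecutive kept sections either is a single sector, or contains at most a $4^{-l}$ fraction of the sample points over that base. There are $n^{O(\gamma)}$ layers over all rounds, each of complexity $n^{O(\gamma)}$.

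Round $l$ assigns a point to its layer by Lemma~\ref{lem:eval} and a binary search among the kept sections. It gives up if the lemma does, or if a computed value is within $\sigma/2$ of $x_d$. The cost per point is $O(\log r_l+(l+1)\kappa)=O(\log r_l)$. Call a layer \emph{deep} if the closed $\mu$-neighborhood of its closure lies in $\conv S$.

\begin{lemma}\label{lem:deep}
At most $n_l+h+e_w(S)+O(n/4^l)$ points of $S$ would not be assigned to a deep layer by round $l$.
\end{lemma}
\begin{proof}
The points that are uncaptured, lie on a section, or are given up are $\sigma$-close to one polynomial of degree $n^{O(\gamma)}\le n^{1/10}$. So there are at most $e_w(S)$ of them. Any other point that is neither hard nor a vertex lies in a sector contained in the box of a safe leaf.

Let $A$ be the closed convex set of points whose closed $\mu$-neighborhood lies in $\conv S$. By (T4), both sections bounding that sector lie in $A$. By convexity, the sections over a base that lie in $A$ are consecutive. So if the layer of the point is not deep, it straddles an end of this run of sections. There are at most two such layers per base, and neither is a single sector. Together they contain at most $2n/4^l+n^{4/5+O(\gamma)}$ points. This is $O(n/4^l)$, since $4^l\le\log^2n$.
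\end{proof}

The algorithm does not know which layers are deep. At first all layers are \emph{sealed}. A point sent to round $l$ is stored in its layer if that layer is sealed. Otherwise, or if the round gives up on it, it goes on to round $l+1$. A point that leaves round $L$ joins a set $X$. To \emph{release} a layer of round $l$ is to unseal it and send its points to round $l+1$ as a batch.

For a direction $u$ with $\|u\|=1$, let $\psi(u)$ be the maximum of $\langle u,x\rangle$ over the closures of the sealed layers, or $-\infty$ if there are none. To \emph{release along $u$} is to release a layer attaining this maximum. The \emph{gap} of a facet of $\conv X$ with outer normal $u$ is $\max_{x\in X}\langle u,x\rangle-\psi(u)$.

\begin{center}\begin{minipage}{0.92\textwidth}
\begin{tabbing}
99.\ \=for\=for\=\kill
\texttt{hull}$(S,w)$:\\
1.\>build the towers and the layers\\
2.\>put $d+1$ points into $X$, and send the others to round 0\\
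3.\>repeat\\
4.\>\>draw $\lceil\sqrt n\rceil$ random points of $X$, and list the facets of $\conv X$ incident to them\\
5.\>\>if one of these has gap less than $\mu$, release along its normal and go to line 4\\
6.\>\>list all unconfirmed facets of $\conv X$\\
7.\>\>estimate their gaps within $\mu/3$, and \emph{confirm} those with estimate at least $\mu/2$\\
8.\>\>if all facets are confirmed, return $\conv X$\\
9.\>\>release along the normal of an unconfirmed facet
\end{tabbing}
\end{minipage}\end{center}

Every point of $S$ is in $X$ or in a sealed layer. A confirmed facet has positive gap, so it is a facet of $\conv S$ and remains a facet of $\conv X$. Hence the output is correct. Every iteration but the last releases a layer, so there are $n^{O(\gamma)}$ iterations.

\begin{theorem}\label{thm:ub}
If the sample is good, \texttt{\upshape hull}$(S,w)$ runs in expected time $O(\OPT(S)+n\kappa+e_w(S)\log n)$.
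\end{theorem}
\begin{proof}
We release only along the normal $u$ of a facet with gap less than $\mu$. Then $\langle u,p\rangle<\psi(u)+\mu$ for all $p\in S$, so the released layer is not deep. Lemma~\ref{lem:deep} therefore bounds the number of points that ever leave round $l$. Since $\log n\in O(\log r_L)$, the cost of the rounds plus $|X|\log n$ is
\[
O\Bigl(n\log r_0+\sum_{l=0}^L\bigl(n_l+h+e_w(S)+n/4^l\bigr)\log r_l\Bigr)\ \subseteq\ O\bigl(\OPT(S)+n\kappa+e_w(S)\log n\bigr)
\]
by Theorem~\ref{thm:lb}. The batch overheads total $n^{O(\gamma)}$. It remains to implement lines 4--9 in expected time $O(|X|\log n+n)$ overall.

\emph{Lines 4 and 5.} When a batch joins $X$, compute its hull together with the $d+1$ initial points. Build the Dobkin--Kirkpatrick hierarchy of the polar polytope, taken about a fixed point inside the initial simplex. This costs $O(\log n)$ per point. A linear program over the intersection of $k$ such polytopes takes expected time $k\log^{O(1)}n$~\cite{Eppstein}. One such program decides whether a given point is a vertex of $\conv X$ and finds a facet at it. Each further facet at it takes one ray-shooting query per hierarchy. A random point of $X$ lies on $O(1)$ facets in expectation. Comparing a gap with $\mu$ and finding the layer to release take $n^{O(\gamma)}$ time by (F1). The total is $n^{1/2+O(\gamma)}$.

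\emph{Line 6.} Let $Y$ consist of the initial points, the vertices of the facets left unconfirmed by the previous execution of line 7, and the points that have joined $X$ since. (The first time, $Y=X$.) Any other point of $X$ either is not a vertex or is surrounded by confirmed facets. So every unconfirmed facet of $\conv X$ is a facet of $\conv Y$.

Compute $\conv Y$. If nothing is confirmed yet, take all its facets. Otherwise start from the $O(|Y|)$ ridges that bound exactly one confirmed facet. At each, take the facet of $\conv Y$ that induces the opposite orientation on the ridge. Then search onward without crossing such ridges. This takes $O(|Y|\log n)$ time.

Suppose that an iteration begins with $k$ vertices on facets of gap less than $\mu$. It reaches line~6 with probability at most $(1-k/n)^{\sqrt n}$. It then passes at most $k$ old vertices to the next $Y$, because facets with gap at least $\mu$ get confirmed. The expected number passed on is at most $ke^{-k/\sqrt n}\le\sqrt n$. So the expected sum of all $|Y|$ is at most the expectation of the final $|X|$ plus $n^{1/2+O(\gamma)}$.

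\emph{Line 7.} Split the normals among the $2d$ facets of the unit cube, and consider, say, those of the form $(u',1)$. The function $x\mapsto\psi(2x,1)/3$ on $[-1,1]^{d-1}$ is 2-Lipschitz and has values in $[-2,2]$. Its graph has complexity $n^{O(\gamma)}$ by (F1). If $\mathcal P$ consists of the polynomials describing the graph, then the graph is a section over each base in the cube.

Shift all the points $u'/2$ by one random vector of norm at most $\mu/100$, drawn from a grid of spacing $2^{-w'}$. Apply Lemma~\ref{lem:eval} with $w'$ in place of $w$. If $w'\in O(w)$ is large enough, the estimates are within $\mu/3$, and by Lemma~\ref{lem:close} each point is given up with probability at most $1/n$. For such points we estimate the gap by bisection and (F1). The expected time is $O(|Y|\log n)+n^{O(\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose increasing integers $w_0=\lceil\log n\rceil,w_1,w_2,\dots$ with $\kappa(w_i)\in\Theta(2^i\kappa(w_0))$. For $i=0,1,\dots$, run $\texttt{hull}(S,w_i)$ for $cn\kappa(w_i)$ steps, where $c$ is a large constant. Stop at the first run that finishes. Switch to a worst-case optimal algorithm once $\lceil\kappa(w_i)\rceil>\gamma\log n$.

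Fix any $w\ge\log n$, and note that $e_w(S)$ does not increase with $w$. Once $w_i\ge w$ and $n\kappa(w_i)\ge\OPT(S)+e_w(S)\log n$, Theorem~\ref{thm:ub} and Markov's inequality show that each run finishes with probability at least $3/4$. The budgets grow like $2^i$, so the expected total is within a constant factor of the first such budget.
\end{proof}

\section{Extension to the Smoothed Setting}\label{sec:smooth}

The term $e_w(S)\log n$ disappears when the input carries a little noise, in the sense of smoothed analysis~\cite{ST}. The competitor may still be tailored to the perturbed set itself.

\begin{corollary}\label{cor:smooth}
Let the points of $S$ be independent, each with its own density bounded by $2^b$ on $[-1,1]^d$, where $b\ge0$. With probability at least $1-1/n$ over $S$, the algorithm of Theorem~\ref{thm:main} has expected time $O(\OPT(S)+n\,\kappa(b+\log n))$. In particular, the time is
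\begin{align*}
&O\bigl(\OPT(S)+n(\log\log n)^2\bigr)&&\text{for $d=2$ and $b\le\log^{O(1)}n$},\\
&O\bigl(\OPT(S)+n\sqrt{\log n}\,\log\log n\bigr)&&\text{for $d=3$ and $b\in O(\log n)$}.
\end{align*}
\end{corollary}
\begin{proof}
Take $w=\lceil b+\log n\rceil$ and $E=n^{1/10}$. Each set in Lemma~\ref{lem:close} contains $O(E^2)$ points in expectation. These sets are defined by one inequality of degree at most $2E$, so they have VC-dimension $O(E^3)$. By (F4), with the stated probability each contains $O(\sqrt{nE^3\log n})$ points. Then $e_w(S)\in O(E^3\sqrt{nE^3\log n})\subseteq O(n^{0.96})$.
\end{proof}

\begin{remark}\label{rmk:ring}
Such noise does not close the gap between the two models, as a variant of the disk example in~\cite{ABC} shows. Take a regular $\lceil\sqrt n\rceil$-gon circumscribed about a circle of radius $1/2$. Draw the other points uniformly from the ring of width $1/n$ just inside the circle. A tree can discard the points in the disk and check that the rest form the polygon, falling back on a general algorithm if they do not. So $\OPT(S)\in O(n)$. By the proof above, our algorithm takes expected time $O(n(\log\log n)^2)$ with high probability over $S$.

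On the other hand, a triangle inside the polygon covers an $O(n^{-1/2})$ fraction of the ring. By (F4), with high probability each contains $O(\sqrt{n\log n})$ points, so the structural entropy of~\cite{ABC} is $\Omega(\log n)$. Multilinear decision trees~\cite{ABC} and algorithms that output witnesses~\cite{HRR} thus need $\Omega(n\log n)$ time.
\end{remark}

\section{Discussion}

The statement one would most like is a single algorithm with time $O(\OPT(S)+n)$ on every $S$. We have neither proved nor refuted it. Theorem~\ref{thm:main} falls short in three places.
\begin{enumerate}
\item[(a)] The lower bound records one of $O(w)$ widths for each point, so it says nothing about the first $O(\log w)$ steps per point. A proof that is independent of scale would be of interest.
\item[(b)] The algorithm spends $\kappa(w)$ per point on polynomial evaluation. In 3-d this is larger because both the search for a base and the evaluation of a section use many univariate evaluations.
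\item[(c)] Approximations cannot place points that lie on, or extremely near, a pruning surface. This is the source of $e_w(S)$.
\end{enumerate}
Our algorithm is also randomized, unlike those of~\cite{ABC}, and its constants are far too large for practical use.

\end{document}
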